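\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A Short Proof of the Time--Sample Tradeoff for Noisy $k$-XOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao's theorem on noisy $k$-XOR states that $C_k n^{k/2}/(D^{k/2-1}\delta^2)$ samples of bias $\delta$ suffice to recover the planted assignment in time $n^{D+O(1)}$, with $C_k$ explicit.

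We give a short, self-contained proof. It covers both parities of $k$ and every $\delta\in(0,1]$ at once, allows any $D=o(\log n)$, and has failure probability $n^{-\Omega_k(1)}$. Our $C_k$ is below the constants printed by Mao for all $k\le48$. It is not below them for all $k$, but for larger $k$ the printed values rest on a miscount, and ours is always below the value obtained by correcting it.

Two variables of each clause trace a self-avoiding path, and the other $k-2$ trace a closed walk on small sets. The second moment of the resulting statistic is a geometric series. No hypergraph enumeration or spectral norm bound is needed.
\end{abstract}

\section{Introduction}

In noisy $k$-XOR, or sparse LPN, one must find a hidden $x\in\{\pm1\}^n$ from $m$ random $k$-ary parities, each observed with bias $\delta$. At constant bias, $\widetilde O(n^{k/2})$ samples suffice in polynomial time \cite{FPV15}. More time buys fewer samples: Basu, Hsieh, Lin and Manohar \cite{BHLM25} use $O(n^{k/2}\log n/D^{k/2-1})$ samples and time $n^{O(D)}$.

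Mao \cite{Mao26} removed the logarithm and made the dependence on the bias quadratic. That argument adapts Li's work on tensor PCA \cite{Li25}. It counts well-connected gadgets, chains them, classifies the overlaps of two chains, and approximates the resulting statistic by random colorings. Schmidhuber and Hastings \cite{SH26} later obtained the same tradeoff from normalized Kikuchi matrices, using a sharp trace count and a separate construction for odd $k$. In both approaches the main work is a delicate enumeration.

\begin{question}
Can the log-free tradeoff be proved by an argument as simple as the second-moment bound for self-avoiding walks in a graph?
\end{question}

We show that it can.

\subsection{Our results}

\begin{definition}[Noisy $k$-XOR]
For $x\in\{\pm1\}^n$ and a set or tuple $A$ of indices, put $x_A=\prod_{a\in A}x_a$. Under $\PP_x$ we see $m$ independent samples $(A_s,z_s)$, where $A_s$ is a uniform $k$-subset of $[n]$ and $z_s=\xi_sx_{A_s}$ for an independent sign $\xi_s$ of mean $\delta$. Under $\QQ$ the labels $z_s$ are independent uniform signs.
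\end{definition}

Throughout, $k\ge3$ is fixed and $B_k:=\binom{k-2}{\lfloor k/2\rfloor-1}$.

\begin{theorem}\label{thm:main}
Let $D$ be an integer with $3k<D=o(\log n)$, let $\delta=\delta(n)\in(0,1]$, and suppose that
\begin{equation}\label{eq:m}
m\ \ge\ \frac{6}{B_k}\cdot\frac{n^{k/2}}{\delta^2\,(D-3k)^{k/2-1}} .
\end{equation}
There is an algorithm that runs in time $n^{D+3+o(1)}$, plus $O(m)$ to read the samples, with the following guarantee. For every $x$, with probability $1-O(n^{-1/(20k)})$ it outputs $x$ if $k$ is odd, and one of $\pm x$ if $k$ is even. It also distinguishes $\PP_x$ from $\QQ$ with the same error bound.
\end{theorem}

The main theorem of \cite{Mao26} (Theorem 5.8 there) takes $D$ to be a large multiple of $k$ and has a further parameter $\ell\ge2$ with $D\ell<0.3\log n/\log\log n$. It asserts time $n^{D+3+o(1)}$ and failure probability $O(\ell^{-kD})$ from $P_{k,\ell}\,n^{k/2}/(\delta^2D^{k/2-1})$ samples. Its informal version (Theorem 1.4 there) has the constant $P'_k$ instead, where
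\[
P_{k,\ell}=\frac{4\ell^kk^{k/2+1}}{k!\,2^{k/2}},\qquad P'_k=\frac{2^kk^{k/2}}{k!}.
\]

\begin{corollary}\label{cor:mao}
Let $D\ge100k$, $\ell\ge2$ and $D\ell<0.3\log n/\log\log n$, and put $C_k:=6\cdot1.016^k/B_k$.
\begin{enumerate}
\item For every $k\ge3$, exact recovery (up to sign for even $k$) is possible in time $n^{D+3+o(1)}$ with failure probability $o(\ell^{-kD})$ from $C_k\,n^{k/2}/(\delta^2D^{k/2-1})$ samples.
\item We have $C_k\le P_{k,\ell}$ whenever $k\le12\ell^2$. For $k\le48$ we have both $C_k\le P_{k,\ell}$ and $C_k\le P_k'$.
\item For every $k\ge 3$ we have $C_k\le\sqrt{k!}\,P_{k,\ell}$.
\end{enumerate}
\end{corollary}

\paragraph{What we do not prove.}
For $k>12\ell^2$ we do not claim the numerical value $P_{k,\ell}$, and for $k>48$ we do not claim $P'_k$. The proof in \cite{Mao26} does not establish them either. It relies on a counting lemma that has $(k!)^r$ where $(k!)^{2r}$ belongs, and this lemma is false throughout the range $k>12\ell^2$. Correcting the exponent in that calculation gives the constant $\sqrt{k!}\,P_{k,\ell}$ of part 3. Appendix~\ref{app} contains the details.

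For completeness we also give a brief proof of the matching low-degree bound \cite[Theorem 6.3]{Mao26}. It is stated in the Bernoulli model. There each $k$-set $A$ is observed independently with probability $p=m/\binom nk$, the entry $z_A$ is its label if it is observed and $0$ otherwise, and $\PP$ averages $\PP_x$ over uniform $x$.

\begin{theorem}\label{thm:low}
Let $\kappa:=e(k/2)^{k/2}\,m\delta^2D^{k/2-1}n^{k/2}/(n)_k$. Every polynomial $f$ of degree at most $D$ in $(z_A)$ satisfies
\[
\bigl(\E\nolimits_\PP f-\E\nolimits_\QQ f\bigr)^2\le\Var_\QQ(f)\sum_{j=1}^D\kappa^j .
\]
The sum is $o(1)$ if $m\delta^2=o(n^{k/2}/D^{k/2-1})$. It is $O(1)$ if $D$ is constant and $m\delta^2=O(n^{k/2})$.
\end{theorem}

\subsection{Related work}

\paragraph{Log-free tradeoffs.}
The closest works are \cite{Li25,Mao26,SH26}. The results of \cite{SH26} go beyond ours in other directions: they allow $D$ nearly as large as $n$, and they include refutation. Kothari and Xu \cite{KX26} prove sharp Kikuchi bounds for Gaussian tensors. Babakhani et al.\ \cite{BFKCS26} sum over all sets of clauses of a given size whose symmetric difference is a pair. Their detection bound is log-free, but their recovery bound loses logarithms.

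\paragraph{Sources of the ingredients.}
Color-coded self-avoiding walks were used for estimation by Hopkins and Steurer \cite{HS17}, and for spiked matrices and tensors by Ding, Hopkins and Steurer \cite{DHS20}. Color coding is due to Alon, Yuster and Zwick \cite{AYZ95}. Bounding a second moment by the overlap of two random paths is the method of unpredictable paths \cite{BPP98,AMMSS18}. Walks on sets by symmetric differences come from the Kikuchi hierarchy \cite{WAM19,Has20}. The final vote with fresh samples is standard and appears in \cite{BHLM25,Mao26,SH26}. The proof of Theorem~\ref{thm:low} is the usual low-degree calculation \cite{KWB19,Mao26}. Our contribution is to run a self-avoiding path and a Kikuchi walk side by side, on different coordinates of the clause, and to analyze the pair as in Lemmas~\ref{lem:pool} and~\ref{lem:moments}.

\section{Technical Overview}

\paragraph{A path and a pool.}
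Write a clause as $(v,v',c)$, where $c$ is a $(k-2)$-tuple. We multiply the labels of $t\approx\log_2n$ clauses $(v_{i-1},v_i,c_i)$. The vertices $v_0,\dots,v_t$ are distinct. The tuples $c_i$ move variables into and out of a \emph{pool}, which starts empty, ends empty, and never holds more than $D$ variables. All planted signs cancel except $x_{v_0}x_{v_t}$, and a dynamic program only needs to remember the pool, the current vertex and the colors used.

\paragraph{The second moment.}
Because the $v_i$ are distinct, two such sequences can only overlap in runs of consecutive clauses. A shared clause has probability about $n^{-1}(nD)^{-(k-2)/2}$ and raises the second moment by a factor of about $n^k/(m\delta^2)$. The product is at most $1/2$ under \eqref{eq:m}. Each run also fixes one more vertex than it has clauses, which costs a factor of about $1/n$ and pays for choosing its position.

\paragraph{Rounding.}
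The final vote has a polynomial factor of samples to spare. It is therefore enough to find a vector whose correlation with $x$ is $n^{-\varepsilon}$, and crude estimates achieve this with high probability.

\section{Preliminaries}

We write $(a)_j=a(a-1)\cdots(a-j+1)$. For integers $1\le j\le a$ we have $(a)_j\ge(a!)^{j/a}\ge(a/e)^j$. We always take $n$ large. Note that \eqref{eq:m} gives $m\delta^2\ge n^{3/2-o(1)}$.

Put each $A_s$ in a uniformly random order, so that it is a uniform $k$-tuple of distinct indices. Set aside two batches of $m':=\lfloor m/40\rfloor$ samples each, one for the clean-up and one for detection. The remaining $M\ge0.95m$ samples define
\[
T(\alpha):=\frac{(n)_k}{M\delta}\sum_{s=1}^Mz_s\one[A_s=\alpha]\quad(\alpha\in[n]^k),
\qquad K:=\frac{(n)_k}{M\delta^2}.
\]
For a set $\gamma$ of $t$ tuples put $Y_\gamma:=\prod_{\alpha\in\gamma}x_\alpha T(\alpha)$. Call $\gamma$ \emph{valid} if none of its tuples has a repeated entry. If $\gamma$ is not valid, then $Y_\gamma=0$.

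\begin{lemma}\label{lem:prod}
If $\gamma,\gamma'$ are valid, then $\E Y_\gamma=(M)_t/M^t$ and $\E Y_\gamma Y_{\gamma'}\le(1+K)^{|\gamma\cap\gamma'|}$.
\end{lemma}

\begin{proof}
We have $x_\alpha T(\alpha)=\sum_sX_s(\alpha)$ with $X_s(\alpha)=\frac{(n)_k}{M\delta}\xi_s\one[A_s=\alpha]$. Here $\E X_s(\alpha)=1/M$ and $\E X_s(\alpha)^2=K/M$. Expand the products. A term that uses one sample for two different tuples vanishes. For any other term, the expectation factors over the tuples. This gives $\E Y_\gamma$.

All the factors are nonnegative, so $\E Y_\gamma Y_{\gamma'}$ is at most its value when different tuples are treated as independent. In that case an unshared tuple contributes $1$, and a shared tuple contributes $\E(\sum_sX_s(\alpha))^2\le1+K$.
\end{proof}

\section{Path Family and Statistics for Noisy $k$-XOR}

Put $q:=k-2$, $r:=\lfloor D/q\rfloor-1$ and $w:=qr$. Then $w+q\le D$ and $w-q>D-3k$. Let $t$ be the least even integer with $2^t\ge n$. Since $D=o(\log n)$, we have $t\ge2r$.

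\subsection{The path family}

We first fix the pool sizes $w_0,\dots,w_t$. For $0\le i\le r$ let $w_i=w_{t-i}=qi$. For $r<i<t-r$ let $w_i=w-1$ if $q$ and $i-r$ are both odd, and $w_i=w$ otherwise.

\begin{definition}
A \emph{pool walk} is a sequence $c_1,\dots,c_t$ of $q$-tuples, each with distinct entries, such that the sets $U_i:=c_1\sd\cdots\sd c_i$ satisfy $|U_i|=w_i$ for all $i$.
\end{definition}

The next lemma is the source of the factor $D^{k/2-1}$. Put
\[
\lambda:=B_k\bigl((w-q)(n-w-q)\bigr)^{q/2},\qquad\Gamma:=(4e)^w=n^{o(1)}.
\]

\begin{lemma}\label{lem:pool}
For any $I\subseteq[t]$, a uniform pool walk takes prescribed values $(c_i)_{i\in I}$ with probability at most $\Gamma\lambda^{-|I|}$.
\end{lemma}

\begin{proof}
Step $i$ removes $j$ elements from the pool and adds $q-j$, where $w_i=w_{i-1}+q-2j$. The numbers of choices for $c_i$ given $U_{i-1}$, and given $U_i$, are respectively
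\[
d_i=\tbinom qj(w_{i-1})_j\,(n-w_{i-1})_{q-j},\qquad
d_i'=\tbinom qj(w_i)_{q-j}\,(n-w_i)_j .
\]
These depend only on $i$. So a uniform pool walk is generated by uniform steps forward from $U_0=\emptyset$, and also by uniform steps backward from $U_t=\emptyset$. The probability in question is therefore at most $\prod_{i\in I}1/d_i$ and at most $\prod_{i\in I}1/d_i'$. Hence it is at most the geometric mean $\prod_{i\in I}(d_id_i')^{-1/2}$.

For $r<i\le t-r$ we have $j\in\{\lfloor q/2\rfloor,\lceil q/2\rceil\}$, so $(d_id_i')^{1/2}\ge\lambda$. For $1\le i\le r$, steps $i$ and $t+1-i$ each have $(dd')^{1/2}\ge((qi)_q(n-w)^q)^{1/2}\ge\lambda/a_i$, where $a_i:=2^q(w^q/(qi)_q)^{1/2}\ge1$. Finally, $\prod_{i=1}^ra_i^2=4^ww^w/w!\le\Gamma$.
\end{proof}

Now fix $t+1$ disjoint \emph{color classes} in $[n]$, each of size $h:=\lfloor n/(t+1)\rfloor$, and put $N:=(t+1)h\ge n-t$. A \emph{spine} is a sequence $v_0,\dots,v_t$ with one vertex from each class, the classes appearing in any order. For a uniform spine,
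\begin{equation}\label{eq:spine}
\Pr[\,j\text{ given positions take prescribed values}\,]\le\frac1{(t+1)_j\,h^j}\le\Bigl(\frac eN\Bigr)^j .
\end{equation}

\begin{definition}
A \emph{path} $\gamma$ is a spine together with a pool walk. We identify it with its $t$ distinct tuples $\alpha_i:=(v_{i-1},v_i,c_i)$. With $\E_\gamma$ denoting the average over all paths, our statistic is the $n\times n$ matrix
\[
F_{ab}:=\E_\gamma\Bigl[\one[v_0=a,\ v_t=b]\prod_{i=1}^tT(\alpha_i)\Bigr].
\]
\end{definition}

Since $U_t=\emptyset$, every path has $\prod_ix_{\alpha_i}=x_{v_0}x_{v_t}$. For independent paths $\gamma,\gamma'$ this gives
\begin{equation}\label{eq:F}
x^\top Fx=\E_\gamma Y_\gamma,\qquad
\|F\|_{\mathrm F}^2=\E_{\gamma,\gamma'}\bigl[\one[v_0=v_0',\ v_t=v_t']\,Y_\gamma Y_{\gamma'}\bigr].
\end{equation}

\subsection{Statistical analysis}

\begin{lemma}\label{lem:moments}
Under $\PP_x$, we have $\E(x^\top Fx-1)^2\le n^{-1+o(1)}$ and $\E\|F\|_{\mathrm F}^2\le n^{-2+o(1)}$.
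\end{lemma}

\begin{proof}
By \eqref{eq:m},
\[
\theta:=\frac{eK}{N\lambda}\le(1+o(1))\frac{e\,n^{k/2}}{0.95\,m\delta^2B_k(w-q)^{q/2}}\le(1+o(1))\frac{e}{5.7}\le\frac12 .
\]
For $I\subseteq[t]$ let $\mathcal E_I$ be the event that $\alpha_i'\in\gamma$ for all $i\in I$. Lemma~\ref{lem:prod} gives
\begin{equation}\label{eq:expand}
\E Y_\gamma Y_{\gamma'}\le(1+K)^{|\gamma\cap\gamma'|}=\sum_{I\subseteq[t]}K^{|I|}\one[\mathcal E_I].
\end{equation}
Fix $\gamma$, and suppose that $I$ consists of $\nu$ \emph{runs}, that is, maximal intervals. If $\alpha_i'=\alpha_j$ and $\alpha_{i+1}'\in\gamma$, then $\alpha_{i+1}'=\alpha_{j+1}$, because no other tuple of $\gamma$ begins with $v_j$. So on $\mathcal E_I$ each run is determined by its first tuple, and there are at most $t^\nu$ possibilities for $(\alpha_i')_{i\in I}$. Each possibility prescribes $|I|$ steps of the pool walk of $\gamma'$ and $|I|+\nu$ positions of its spine. By Lemma~\ref{lem:pool} and \eqref{eq:spine},
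\begin{equation}\label{eq:key}
K^{|I|}\Pr[\mathcal E_I]\le\Gamma\,\theta^{|I|}\,t^\nu(e/N)^{\nu}.
\end{equation}
Choosing a start and a length for each run shows that
\begin{equation}\label{eq:runs}
\sum_{I\text{ with }\nu\text{ runs}}\theta^{|I|}\le\Bigl(t\sum_{j\ge1}\theta^j\Bigr)^\nu\le t^\nu .
\end{equation}

\emph{First bound.} The term $I=\emptyset$ in \eqref{eq:expand} equals $1$. Hence \eqref{eq:F}--\eqref{eq:runs} give
\[
\E(x^\top Fx)^2\le1+\Gamma\sum_{\nu\ge1}(et^2/N)^\nu\le1+n^{-1+o(1)}.
\]
A path is invalid only if some $c_i$ contains $v_{i-1}$ or $v_i$, and this has probability at most $2qt/N$. By Lemma~\ref{lem:prod}, $\E x^\top Fx\ge(1-2qt/N)(1-t^2/M)\ge1-n^{-1+o(1)}$. The first bound follows.

\emph{Second bound.} Now $v_0'$ and $v_t'$ are prescribed as well. Unless $I=[t]$, the number of prescribed spine positions is at least $|I|+\max(\nu,2)$, so the factor $(e/N)^\nu$ in \eqref{eq:key} improves to $(e/N)^{\max(\nu,2)}$. For $I=[t]$ we use \eqref{eq:key} as it stands, with $\theta^t\le1/n$. Thus
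\[
\E\|F\|_{\mathrm F}^2\le\Gamma\sum_{\nu\ge0}t^{2\nu}(e/N)^{\max(\nu,2)}+\Gamma\,\frac{et}{nN}\le n^{-2+o(1)}.\qedhere
\]
\end{proof}

\subsection{Rounding and clean-up}

Put $\varepsilon:=1/(20k)$. Draw a standard Gaussian vector $g\in\mathbb R^n$ and set
\[
u:=F^\top g,\qquad\tilde u:=n^{1/2-2\varepsilon}\,u/\|u\|
\]
(with $\tilde u=0$ if $u=0$). Let $y$ be $\tilde u$ with each entry clipped to $[-1,1]$.

\begin{lemma}\label{lem:round}
With probability $1-O(n^{-\varepsilon})$, we have $|\langle x,y\rangle|\ge n^{1-4\varepsilon}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, $x^\top Fx\ge1/2$ except with probability $n^{-1+o(1)}$, and then $\|Fx\|\ge1/(2\sqrt n)$. Given $F$, the variable $\langle x,u\rangle=\langle Fx,g\rangle$ is a centered Gaussian with standard deviation $\|Fx\|$. So $|\langle x,u\rangle|\ge n^{-1/2-\varepsilon}$ except with probability $O(n^{-\varepsilon})$. Also $\E\|u\|^2=\E\|F\|_{\mathrm F}^2$, so by Markov's inequality $\|u\|\le\frac12n^{-1+\varepsilon}$ except with probability $n^{-2\varepsilon+o(1)}$.

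On these events $|\langle x,\tilde u\rangle|\ge2n^{1-4\varepsilon}$. Clipping changes $\tilde u_b$ by at most $\tilde u_b^2$, so it changes the inner product by at most $\|\tilde u\|^2=n^{1-4\varepsilon}$.
\end{proof}

A clean-up sample $((a_1,\dots,a_k),z)$ casts the vote $z\,y_{a_2}\cdots y_{a_k}$ for the variable $a_1$. Let $\hat x_b$ be the sign of the sum of the votes for $b$, with ties broken arbitrarily.

\begin{lemma}\label{lem:clean}
Fix $y\in[-1,1]^n$ such that $\rho:=\langle x,y\rangle/n$ satisfies $|\rho|\ge n^{-4\varepsilon}$, and put $\sigma:=\sgn(\rho)^{k-1}$. Then $\hat x=\sigma x$ except with probability $\exp(-n^{1/10-o(1)})$.
\end{lemma}

\begin{proof}
Fix $b$. For one sample, let $V\in[-1,1]$ be $\sigma x_b$ times its vote if $a_1=b$, and $0$ otherwise. Given $a_1=b$, the law of $(a_2,\dots,a_k)$ is within $k^2/n$ of uniform on $[n]^{k-1}$ in total variation. Therefore
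\[
\E[V\mid a_1=b]=\delta\bigl(|\rho|^{k-1}+O(1/n)\bigr)\ge\mu:=\tfrac12\delta n^{-1/5}.
\]
Using $e^\tau\le1+\tau+\tau^2$ for $|\tau|\le1$ and $\Pr[a_1=b]=1/n$, we get $\E e^{-\mu V/2}\le1-\mu^2/(4n)$. So the sum of the $m'$ independent copies of $V$ is nonpositive with probability at most $\exp(-m'\mu^2/(4n))\le\exp(-n^{1/10-o(1)})$. Take a union bound over $b$.
\end{proof}

\section{Color Coding and Computing the Statistic}

\subsection{The dynamic program}

The colors are part of the definition of $F$, so $u$ can be computed exactly.

\begin{lemma}\label{lem:dp}
Given $T$ and $g$, the vector $u=F^\top g$ can be computed with $n^{D+3+o(1)}$ arithmetic operations.
\end{lemma}

\begin{proof}
Let $f_i(S,b,U)$ be the sum of $g_{v_0}\prod_{j\le i}T(\alpha_j)$ over all initial segments $(v_0,\dots,v_i;c_1,\dots,c_i)$ of paths that have color set $S$, last vertex $v_i=b$ and pool $U_i=U$. Then $f_0(\{\col(b)\},b,\emptyset)=g_b$. For $|S|=i+1$, $\col(b)\in S$ and $|U|=w_i$,
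\[
f_i(S,b,U)=\sum_{a}\ \sum_{c:\,|U\sd c|=w_{i-1}}T(a,b,c)\,f_{i-1}\bigl(S\setminus\{\col(b)\},\,a,\,U\sd c\bigr),
\]
where $c$ ranges over $q$-tuples with distinct entries. All other entries are zero. The value $u_b$ is $f_t(\text{all colors},b,\emptyset)$ divided by the number of paths. There are at most $2^{t+1}n^{w+1}\le8n^{w+2}$ entries to compute, each a sum of at most $n^{q+1}$ terms, and $w+q\le D$.
\end{proof}

Only the direction of $u$ is used. We may therefore drop the scale factor in $T$, and the algorithm need not know $\delta$. We may also round $g$ to multiples of $n^{-10}$. Indeed, with probability $1-O(n^{-\varepsilon})$ we have $\|F\|_{\mathrm F}\le1$ and $\|u\|\ge n^{-1-\varepsilon}$, so rounding changes $\rho$ by $O(n^{-5})$, which does not affect Lemma~\ref{lem:clean}. The table then consists of scaled integers with $O(t\log(mn))$ bits.

\subsection{Putting it together}

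\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tabulate $T$, compute $u$ by Lemma~\ref{lem:dp}, clip to obtain $y$, and output the vote $\hat x$. This takes time $O(m)+n^{D+3+o(1)}$. The clean-up batch is independent of $y$, so Lemmas~\ref{lem:round} and~\ref{lem:clean} give $\hat x=\sigma x$ with probability $1-O(n^{-\varepsilon})$. When $k$ is odd, $\sigma=1$.

For detection, declare the instance planted if $\sum_sz_s\hat x_{A_s}\ge\sqrt{m'}\log n$, summing over the last batch. Under $\QQ$ the terms are independent uniform signs. Under $\PP_x$, given successful recovery, they are independent signs of mean $\delta$, and $\delta m'\ge2\sqrt{m'}\log n$. By Hoeffding's inequality, the test errs with probability at most $e^{-(\log n)^2/2}$ in each case.
\end{proof}

\section{Low-Degree Hardness of Noisy $k$-XOR}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
For a family $S$ of $k$-sets put $z_S=\prod_{A\in S}z_A$, and call $S$ \emph{even} if it covers every vertex an even number of times. The likelihood ratio is
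\[
\E_x\prod_A(1+\delta x_Az_A)=\sum_{S\text{ even}}\delta^{|S|}z_S .
\]
Under $\QQ$ the $z_S$ are orthogonal with $\E z_S^2=p^{|S|}$, and they are orthogonal to $f$ when $|S|>D$. By Cauchy--Schwarz it suffices to show $N_j(p\delta^2)^j\le\kappa^j$ for $1\le j\le D$, where $N_j$ is the number of even families of size $j$.

Ordering the sets and their elements turns each such family into $j!\,(k!)^j$ words of length $kj$ in which every letter occurs an even number of times. Each such word arises by pairing the positions and giving a letter to each pair. So there are none if $kj$ is odd, and otherwise at most $(kj-1)!!\,n^{kj/2}\le(kjn/2)^{kj/2}$. Since $p=mk!/(n)_k$ and $j!\ge(j/e)^j$,
\[
N_j(p\delta^2)^j\le\Bigl(\frac{e\,(kjn/2)^{k/2}\,m\delta^2}{j\,(n)_k}\Bigr)^j\le\kappa^j.\qedhere
\]
\end{proof}

\section{Discussion and Open Questions}

The restriction $D=o(\log n)$ serves mainly to absorb $\Gamma$, the cost of filling and emptying the pool. It would be interesting to reach the full range of \cite{SH26} by an equally short argument.

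A second question is whether the constant $P_{k,2}=k^{-k/2}e^{O(k)}$ can be attained in time $n^{D+O(1)}$ for all $k$. Theorem~\ref{thm:main} attains it with $kD$ in place of $D$ (see Appendix~\ref{app}). Removing this factor would divide the exponent by a quantity of order $k$. The classical speedup of \cite{GHOS25} over the Kikuchi method divides it by about $2$.

\appendix
\section{Comparison of Constants}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:mao}]
\emph{Part 1.} For $D\ge100k$ we have $(D/(D-3k))^{k/2-1}\le0.97^{-k/2}\le1.016^k$, so \eqref{eq:m} holds. Also $\ell^{kD}\le e^{kD\ell}=n^{o(1)}$, so $n^{-1/(20k)}=o(\ell^{-kD})$.

\emph{Part 2.} The standard bound $\binom q{\lfloor q/2\rfloor}\ge2^q/\sqrt{2q+2}$ gives $C_k\le34\sqrt k\cdot0.508^k<8$. With $k!\le e\sqrt k(k/e)^k$ we obtain
\[
\frac{P_{k,\ell}}{C_k}\ge\frac1{24}\Bigl(\frac{3.78\,\ell}{\sqrt k}\Bigr)^k,\qquad
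\frac{P'_k}{C_k}\ge\frac1{93k}\Bigl(\frac{10.7}{\sqrt k}\Bigr)^k .
\]
Both right-hand sides are log-concave in $k\ge3$. The first, with $\ell=2$, exceeds $1$ at $k=3$ and $k=48$, and hence in between. For $48<k\le12\ell^2$ it is at least $1.09^{48}/24>1$. The second exceeds $1$ at $k=4$ and $k=48$, and $C_3<6.3<P_3'$.

\emph{Part 3.} Since $k!\le k^k$, we have $\sqrt{k!}\,P_{k,\ell}\ge4k\,2^{k/2}>8>C_k$.
\end{proof}

Similarly $k^{k/2-1}P_{k,\ell}\ge4\cdot2^{k/2}>C_k$. So for every $k$, Theorem~\ref{thm:main} with $kD$ in place of $D$ reaches the printed sample size, in time $n^{kD+3+o(1)}$.

\paragraph{The miscount.}
Here we use the notation of \cite{Mao26}, in which $D=rk$. The family $\mathcal J$ consists of labeled chains of $\ell$ gadgets on $v=rk\ell+1$ vertices. A gadget has $2r$ edges, two vertices of degree $1$, and $rk-1$ vertices of degree $2$. Put
\[
G:=\frac{(2kr)!}{2^{rk}(k!)^{2r}(2r)!}.
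\]
Lemma 4.10 there asserts that $|\mathcal J|\ge(2\ell)^{-2}(C\,(k!)^rG)^\ell$ for an absolute constant $C>0$ and all large $r$. Lemma 4.4 asserts the same for cyclic chains. The extra factor $(k!)^r$ is absent from the gadget count in Lemma 4.2.

A chain is determined by its last vertex, a division of the other vertices into $\ell$ blocks of size $rk$, the first vertex of each block, and the gadgets. Grouping the $2kr$ vertex--edge incidences into edges shows that there are at most $2G$ gadgets with given vertices and leaves. Hence
\[
|\mathcal J|\le v\,\bigl(2rk\,\ell^{rk}G\bigr)^\ell .
\]
For large $r$ this contradicts the asserted bound whenever $k!>\ell^k$, and in particular whenever $k>12\ell^2$. The variance calculation in \cite{Mao26} takes the $(2r\ell)$-th root of the count. Deleting the factor $(k!)^{r\ell}$ therefore multiplies its sample bound by $\sqrt{k!}$.

\end{document}
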